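\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\tW}{\mathsf{W}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tM}{\mathsf{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{From Local to Global Optimality for One Player\\ in Concurrent Priority Mean-Payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
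Bordais, Bouyer and Le Roux showed that both players have positional optimal strategies in a concurrent parity game if both have them in the one-state games built on its game forms. We prove a transfer whose assumption concerns a single player and which holds for priority mean-payoff games. This class contains parity games and the classical undiscounted stochastic games. The condition on game forms is necessary and sufficient, and for mean payoff it is decidable. We also disprove two further extensions: to all prefix-independent submixing payoffs, and to $\varepsilon$-optimal strategies in mean-payoff games.
\end{abstract}

\section{Introduction}

In a concurrent game, Players $\A$ and $\B$ move a token on a finite colored graph. In each round they choose actions simultaneously, and the pair of actions determines the law of the next state. Player $\A$ maximizes the expectation of a payoff that depends on the sequence of colors, and Player $\B$ minimizes it.

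We consider the \emph{priority mean payoff} of Gimbert and Zielonka~\cite{GZ07}. A color consists of a priority and a reward. The payoff is the long-run average of the rewards attached to the largest priority that occurs infinitely often. With a single priority, this is the mean payoff. With reward $1$ on even priorities and $0$ on odd ones, it is the parity objective. In turn-based games both players can play optimally with \emph{positional} strategies, which look only at the current state. In concurrent games optimal strategies need not exist, and nearly optimal ones may need infinite memory, as in the Big Match~\cite{BF68}.

Bordais, Bouyer and Le Roux address this problem by restricting the \emph{game forms}, the tables that describe the interaction at each state~\cite{BBL21}. A game form is tested in \emph{local games}. There it is played repeatedly, and each outcome either shows a color or stops the play with a given payoff. They obtained conditions for one player in reachability games~\cite{BBL22a} and, for optimal or nearly optimal play, in B\"uchi and co-B\"uchi games~\cite{BBL22b}. For parity games, they proved that if \emph{both} players have positional optimal strategies in all local games, then both have them in the whole game~\cite[Theorem~1]{BBL24}. We remove the assumption on the opponent and allow quantitative payoffs.

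\begin{theorem}\label{thm:intro}
Consider a concurrent parity game, mean-payoff game, or priority mean-payoff game with priorities $0,\dots,k$. Suppose that, for every state, Player $\A$ has a positional optimal strategy in all local games of the same kind built on the game form of that state. Then she has a positional optimal strategy in the game.
\end{theorem}

For mean payoff, this gives a test on absorbing games that guarantees a stationary optimal strategy in an undiscounted stochastic game with any number of states. Player $\B$ may have no optimal strategy at all, so we cannot glue positional strategies of his, as the proof in~\cite{BBL24} does. The precise statement is Theorem~\ref{thm:main}, and its proof is outlined in Subsection~\ref{sec:picture}.

In turn-based games, one player has positional optimal strategies for every prefix-independent submixing payoff~\cite{GK}. One might therefore expect Theorem~\ref{thm:intro} to hold for all these payoffs. One might also expect a version for $\varepsilon$-optimal strategies. Section~\ref{sec:forms} disproves both. It also shows that our condition is decidable for mean payoff.

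\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Payoff & Positional strategies & Assumption on & Transfer\\
\hline
Reachability & optimal & Player $\A$ & holds \cite{BBL22a}\\
Parity & optimal & both players & holds \cite{BBL24}\\
Parity, (priority) mean payoff & optimal & Player $\A$ & holds (Thm.~\ref{thm:main})\\
Prefix-independent submixing & optimal & Player $\A$ & fails (Prop.~\ref{prop:submixing})\\
Mean payoff & $\varepsilon$-optimal & both players & fails (Prop.~\ref{prop:eps})\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries and game forms}

We write $\mathcal D(X)$ for the set of probability distributions on a finite set $X$, and $z^+$ for $\max(z,0)$.

\begin{definition}[Game form]
A \emph{game form} is a map $\F:A\times B\to\mathcal D(O)$. The sets $A$ and $B$ of actions and the set $O$ of outcomes are finite and non-empty. For $x\in\mathcal D(A)$ we put $\F(x,b):=\sum_a x(a)\F(a,b)$. The game form is \emph{trivial} if $|A|=|B|=1$.
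\end{definition}

To treat the three kinds of games together, we record the rewards that each priority may carry.

\begin{definition}[Signature, colors]
A \emph{signature} is a word $t_0\cdots t_k$ over $\{\tW,\tL,\tM\}$ (winning, losing, mean) such that $t_{j+1}=\tL$ implies $t_j=\tW$. A \emph{color} is a pair $(j,r)$ of a priority $j\in\{0,\dots,k\}$ and a reward $r\in[0,1]$, with $r=1$ if $t_j=\tW$ and $r=0$ if $t_j=\tL$.
\end{definition}

Parity, mean payoff and priority mean payoff have the signatures $\tW\tL\tW\tL\cdots$, $\tM$ and $\tM^{k+1}$ respectively. Any word over the three letters becomes a signature after inserting unused priorities of type $\tW$. We do not know whether Theorem~\ref{thm:main} needs such an insertion between $\tM$ and $\tL$. A signature is fixed from now on.

\section{Concurrent games}

\subsection{Arenas, strategies and values}

A \emph{game} $\G$ has a finite set $Q$ of states. Each state $q$ has a game form $\F_q$ with outcomes in $Q$, and a color $(\pi(q),r(q))$. We also allow \emph{stopping states}. These are absorbing states whose reward is an arbitrary number in $[0,1]$, regardless of the signature.

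Given a play $q_0q_1\cdots$, let $j$ be the largest priority that occurs infinitely often, and let $n_1<n_2<\cdots$ be the times at which it occurs. The \emph{payoff} is
\[
f(q_0q_1\cdots):=\limsup_{m\to\infty}\frac1m\sum_{i=1}^m r(q_{n_i}).
\]
It is \emph{prefix-independent}: deleting a finite prefix does not change it.

A \emph{strategy} maps each finite sequence of states to a distribution on the player's actions at the last state. It is \emph{positional} if it depends only on that state. Private randomness gives no extra power against a fixed strategy of the opponent. Indeed, replacing each action by its conditional law given the past states preserves the law of the play.

The \emph{value of a strategy} of Player $\A$ at $q$ is the infimum, over the strategies of Player $\B$, of the expected payoff from $q$. For Player $\B$ one takes a supremum. By Martin's theorem~\cite{M98}, for every bounded Borel payoff the supremum of the former values equals the infimum of the latter. This number is the \emph{value} $v(q)$. A strategy is \emph{$\varepsilon$-optimal} if its value is within $\varepsilon$ of $v$ at every state, and \emph{optimal} if this holds with $\varepsilon=0$.

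\subsection{Markov chains and optimality}

A payoff is \emph{submixing} if its value on an interleaving of two infinite sequences is at most the larger of its values on these sequences.

\begin{theorem}[Gimbert~\cite{G07}]\label{thm:gimbert}
In a finite Markov decision process, the expectation of a bounded Borel payoff that is prefix-independent and submixing is maximized by a deterministic positional strategy.
\end{theorem}

The payoff $f$ is submixing. If the two sequences have different largest recurring priorities, the interleaving has the payoff of one of them. Otherwise its averages are convex combinations of theirs.

\begin{lemma}\label{lem:response}
Against a positional strategy of Player $\A$, Player $\B$ has a deterministic positional best response.
\end{lemma}

\begin{proof}
Let $\underline f\le f$ be defined with $\liminf$. Then $1-\underline f$ is the payoff $f$ for the rewards $1-r$. By Theorem~\ref{thm:gimbert}, some deterministic positional strategy minimizes $\E\underline f$. In a finite Markov chain $\underline f=f$ almost surely, so this strategy also minimizes $\E f$.
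\end{proof}

The proof also shows that a positional strategy of Player $\A$ that is optimal for $f$ is optimal for $\underline f$.

In a bottom strongly connected component (BSCC) of a Markov chain, the payoff is almost surely constant. It is the mean reward of the states of largest priority, weighted by the stationary distribution. The next criterion is the analogue of parity domination in~\cite{BBL24}.

\begin{lemma}\label{lem:sufficient}
A positional strategy $\sigma$ of Player $\A$ is optimal if both of the following hold.
\begin{enumerate}
\item[(i)] $\sum_{q'}\F_q(\sigma(q),b)(q')\,v(q')\ge v(q)$ for all states $q$ and actions $b$.
\item[(ii)] Against every deterministic positional strategy, each BSCC on which $v$ is a constant $u>0$ has payoff at least $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a best response given by Lemma~\ref{lem:response}. By (i), $v(q_n)$ is a submartingale and $v$ is constant on each BSCC. By (ii), $f\ge\lim_n v(q_n)$ almost surely. Hence $\E f\ge v(q_0)$.
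\end{proof}

We also need an estimate for strategies that use memory. Its proof is a version of the reset argument for prefix-independent payoffs; see for instance~\cite{GH10,GK}.

\begin{lemma}\label{lem:reset}
Let $D$ be a set of states that all have value $w$. Suppose that the play starts in $D$ and that Player $\B$ uses an $\varepsilon$-optimal strategy. Player $\A$ plays arbitrarily, and may privately \emph{withdraw} before any move. Let $T$ be the first time outside $D$. Let $\mathsf{Out}$ be the event that the play leaves $D$ before she withdraws, and $\mathsf{In}$ the event that it never leaves $D$ and she never withdraws. Then
\[
\E\big[(v(q_T)-w)\one_{\mathsf{Out}}\big]+\E\big[(f-w)^+\one_{\mathsf{In}}\big]\le\varepsilon .
\]
The same holds with the players exchanged and both differences reversed.
\end{lemma}

\begin{proof}
Let Player $\A$ switch to an $\varepsilon'$-optimal strategy as soon as she withdraws or the play leaves $D$. Her expected payoff is at most $w+\varepsilon$. By prefix-independence, letting $\varepsilon'\to0$ gives
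\[
\E\big[(v(q_T)-w)\one_{\mathsf{Out}}\big]+\E\big[(f-w)\one_{\mathsf{In}}\big]\le\varepsilon .
\]
Since $\{f>w\}$ is Borel, there are events $H_n$, depending only on $q_0,\dots,q_n$, such that $\Prb[\mathsf{In}\cap(H_n\triangle\{f>w\})]\to0$. Apply the last inequality to the strategy that also withdraws at time $n$ when $H_n$ fails. The first term changes by at most $\Prb[\mathsf{Out},\,T>n]$, which tends to $0$. The second tends to $\E[(f-w)^+\one_{\mathsf{In}}]$. The argument is symmetric in the players.
\end{proof}

\section{Local environments}

The following definition extends that of~\cite{BBL24} to colors with rewards.

\begin{definition}[Local game, maximizable game form]\label{def:local}
An \emph{environment} for a game form $\F$ consists of a central color and a map $p$ that sends each outcome to a color or to a number in $[0,1]$. Its \emph{local game} has a central state, which bears the central color and at which $\F$ is played. If $p(o)$ is a color, the outcome $o$ leads to a trivial state $k_{p(o)}$ of that color, and from there back to the center. Otherwise it leads to a stopping state of reward $p(o)$.

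For priorities $c\le e$, the game form is \emph{$(c,e)$-maximizable} if Player $\A$ has a positional optimal strategy in each local game whose center has priority $c$ and whose other colors have priorities between $c$ and $e$. It is \emph{positionally maximizable} if this holds for all $c\le e$.
\end{definition}

In the proof we only compare payoffs with a threshold, and the next definition is suited to this. Fix $e$ and discard the priorities above it. We use the level $e+1$ for stopping states, and put $t_{e+1}:=\tM$.

\begin{definition}[Labels]
A \emph{label} is a pair $(j,g)$ of a \emph{level} $j\in\{0,\dots,e+1\}$ and a \emph{gain} $g\in\R$, with $g=0$ if $t_j=\tW$ and $g=-1$ if $t_j=\tL$.

Let $\lambda$ give a label $(j_o,g_o)$ to each outcome $o$. A distribution $d$ on the outcomes is \emph{winning} for $\lambda$ if
\[
\sum_{o:\,j_o=J}d(o)\,g_o\ge0,\qquad\text{where } J:=\max\{j_o: d(o)>0\}.
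\]
The labelling $\lambda$ is \emph{good} for $\F$ if there is $x\in\mathcal D(A)$ such that $\F(x,b)$ is winning for every $b$. Otherwise it is \emph{bad}.

The \emph{score} of an infinite sequence of labels is the $\limsup$ of the average gain of those labels that have the largest recurring level.
\end{definition}

Suppose that all levels in $\lambda$ are at least $c$. Choose $\kappa\in(0,1]$ such that $\kappa|g_o|\le1/2$ for all $o$. We define a local game $\G_\lambda$. A label $(j,g)$ receives the reward $1$, $0$ or $\frac12+\kappa g$ according as $t_j$ is $\tW$, $\tL$ or $\tM$. It becomes a color of priority $j$ if $j\le e$, and a stopping state if $j=e+1$. The center has priority $c$, with reward $\frac12$ if $t_c=\tM$.

Consider a play of $\G_\lambda$ that does not stop. Let $z$ be the score of its labels and $j$ their largest recurring level. The payoff is $1$ if $t_j=\tW$, and $0$ if $t_j=\tL$. If $t_j=\tM$, it is $\frac12+\kappa z$ for $j>c$, and $\frac12+\frac\kappa2z$ for $j=c$. Hence, for $\eta\in(0,\frac12]$,
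\begin{equation}\label{eq:score}
\text{payoff}\le\tfrac12-\eta\quad\Longrightarrow\quad\text{score}\le-\eta .
\end{equation}

We order labels as follows: $(j,g)\preceq(j',g')$ if $j=j'$ and $g\le g'$, or $j<j'$ and $g'\ge0$, or $j>j'$ and $g<0$.

\begin{lemma}\label{lem:labels}
Let $\lambda$ be a labelling of the outcomes of $\F$.
\begin{enumerate}
\item[(a)] If $\lambda$ is good, it remains good when labels are increased for $\preceq$.
\item[(b)] Let $S$ be a set of outcomes labelled $(j+1,0)$. If $\lambda$ is good, it remains good when the outcomes in $S$ receive the label $(j,0)$, if $t_j=\tW$, or any labels of level $j$ with large enough gains, if $t_j=\tM$.
\end{enumerate}
Assume moreover that $\F$ is $(c,e)$-maximizable and that all levels are at least $c$.
\begin{enumerate}
\item[(c)] If $\lambda$ is bad, the center of $\G_\lambda$ has value less than $\frac12$.
\item[(d)] If $\lambda$ is bad, it remains bad under small enough changes of the gains at levels of type $\tM$.
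\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $d$ be winning, and increase one label in its support. Raising a gain keeps $d$ winning. Moving a label to a higher level with a non-negative gain has no effect, or adds a non-negative term to the sum, or creates a new top level with a non-negative sum. Moving a label of negative gain to a lower level matters only if it was at the top level. That level then contains another outcome of the support, and its sum increases.

(b) Keep the same $x$, and consider one of the finitely many distributions $\F(x,b)$. The relevant sum changes only if the top level drops from $j+1$ to $j$. The support then meets $S$. The new sum is $0$ if $t_j=\tW$, and it is positive for large gains if $t_j=\tM$.

(c) Suppose that the players always play $x$ and $b$ in $\G_\lambda$. Let $J$ be the top level of $\F(x,b)$, and $z$ the mean gain conditioned on level $J$. The expected payoff is $1$ if $t_J=\tW$, it is $0$ if $t_J=\tL$, and it is $\frac12+\kappa z$ or $\frac12+\frac\kappa2z$ if $t_J=\tM$. So it is at least $\frac12$ exactly when $\F(x,b)$ is winning. If the value were at least $\frac12$, a positional optimal strategy would show that $\lambda$ is good.

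(d) Suppose that $x$ witnesses that a labelling is good, and that this labelling has the levels of $\lambda$ and gains within $\gamma$ of those of $\lambda$. By the computation in (c) and Lemma~\ref{lem:response}, $x$ guarantees $\frac12-\gamma$ in $\G_\lambda$. For small $\gamma$ this contradicts (c).
\end{proof}

\section{The main theorem}

For $u\in[0,1]$, the \emph{slice} $Q_u$ is the set of non-stopping states of value $u$. If it is non-empty, $e_u$ denotes the largest priority in it.

\begin{theorem}\label{thm:main}
Let $\G$ be a game. Suppose that $\F_q$ is $(\pi(q),e_u)$-maximizable for every $u>0$ and every $q\in Q_u$. Then Player $\A$ has a positional optimal strategy in $\G$.
\end{theorem}

A game is \emph{built on} a set of game forms if each of its non-trivial game forms is obtained from a member of the set by mapping outcomes to states. This operation creates no new local games, and the local games of $\F$ are built on $\{\F\}$. We therefore get an exact form of Theorem~\ref{thm:intro}.

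\begin{corollary}
Fix a signature. Player $\A$ has a positional optimal strategy in all games built on a given set of game forms if and only if every member of the set is positionally maximizable.
\end{corollary}

\begin{remark}
For parity, our hypothesis follows from the Player-$\A$ half of the hypothesis in \cite[Section~5]{BBL24}, including its dependence on the color and the slice of each state. Applying Theorem~\ref{thm:main} to each player in turn, with priorities shifted by one for Player $\B$, gives the positional optimal strategies obtained there.
\end{remark}

\section{The proof}

Let $\G$ satisfy the hypothesis of Theorem~\ref{thm:main}. As in~\cite{CAH06,BBL24}, we treat one slice at a time. Fix $u>0$ with $Q_u\ne\emptyset$, and let $e:=e_u$.

An \emph{edge} is any pair $(s,s')\in Q_u\times Q$. We shall label the edges, always giving $(s,s')$ a level of at least $\pi(s)$. A state $s$ is \emph{good} or \emph{bad} according as the labelling of its outgoing edges is good or bad for $\F_s$. All parts of Lemma~\ref{lem:labels} apply to these labellings.

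\subsection{Outline}\label{sec:picture}

A labelling of the edges assigns a local game to every state. It is sound for a player if doing well in all these local games implies doing well in $\G$. For Player $\A$ we need this only in Markov chains. For Player $\B$, whose strategies may use infinite memory, we need it along every path.

We prove that either some labelling sound for $\A$ makes all states good, or some labelling sound for $\B$ makes all states of a non-empty set bad. The first case gives the positional strategy. In the second case, Player $\B$ runs one local strategy per state, each with its own memory, and pushes the value below $u$. This is impossible.

The alternative is proved by induction on the priorities. At levels of type $\tW$ and $\tL$ we follow the pattern of Zielonka's recursion~\cite{Z98}. At a level of type $\tM$ we look for a real potential, the usual certificate for stationary strategies in mean-payoff games~\cite{FSTV91}. As in tropical fixed-point arguments~\cite{AGG12}, the potential we first obtain may take the value $-\infty$. A second induction, on the number of states, makes it finite.

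\subsection{Sound labellings}

The \emph{true label} of a state $s\in Q_u$ has level $\pi(s)$. Its gain is $0$, $-1$ or $r(s)-u$, according as $t_{\pi(s)}$ is $\tW$, $\tL$ or $\tM$. For $N\subseteq Q_u$ and $-1\le j\le e$, let
\[
E_j(N):=\{(s,s')\in N\times N:\pi(s)\le j\}.
\]

\begin{definition}[Soundness]
Let $\lambda$ be a labelling of $E_j(N)$.
\begin{itemize}
\item It is \emph{$\A$-sound} if the following holds for every irreducible Markov chain on a subset of $N$ whose transitions lie in $E_j(N)$. If the row of each state $s$ is winning for $\lambda(s,\cdot)$, then the stationary distribution is winning for the true labels.
\item It is \emph{$\B$-sound} if the following holds for every $\delta\in(0,1]$ and every infinite path with edges in $E_j(N)$. If each state visited infinitely often has local score at most $-\delta$, then the true labels along the path have score at most $-\delta$. The \emph{local score} of $s$ is the score of the labels of the successive edges taken from $s$.
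\end{itemize}
\end{definition}

Scores are prefix-independent, so $\B$-soundness also applies to paths that are eventually in $E_j(N)$. It is preserved by restriction to $E_j(N')$ for $N'\subseteq N$.

For $0\le j\le e$, put $\top_j:=(j,0)$ if $t_{j+1}=\tL$, and $\top_j:=(j+1,0)$ otherwise. In the first case $t_j=\tW$, so $\top_j$ is always a label.

\begin{proposition}\label{prop:alternative}
Let $-1\le j\le e$ and $N\subseteq Q_u$. Suppose that the edges that start in $N$ and are not in $E_j(N)$ are already labelled. Then at least one of the following holds.
\begin{enumerate}
\item[(A)] There is an $\A$-sound labelling of $E_j(N)$ that makes all states of $N$ good. Each of its labels has level at most $j$ or equals $\top_j$.
\item[(B)] There are a non-empty set $D\subseteq N$ and a $\B$-sound labelling of $E_j(D)$, with levels at most $j$, that makes all states of $D$ bad when the edges of $E_j(N)$ from $D$ to $N\setminus D$ are labelled $\top_j$.
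\end{enumerate}
\end{proposition}

The next two subsections prove this by induction on $j$. For $j=-1$ there is nothing to label and soundness is vacuous. Either all states are good, or we take one bad state for $D$. From now on, let $j\ge0$ and assume the proposition for $j-1$.

\subsection{Winning and losing levels}

\paragraph{The case $t_j=\tW$.}
Label the edges of $E_j(N)\setminus E_{j-1}(N)$ with $(j,0)$, and apply the proposition for $j-1$.

If (A) holds, the resulting labelling of $E_j(N)$ is $\A$-sound. Indeed, a chain that contains a state of priority $j$ has a winning stationary distribution, and any other chain uses only $E_{j-1}(N)$.

If (B) holds with a set $D$, the resulting labelling of $E_j(D)$ is $\B$-sound. Indeed, a state of priority $j$ that is visited infinitely often has local score $0$. So a path with negative local scores is eventually in $E_{j-1}(D)$. The edges of $E_j(N)$ that leave $D$ are labelled $(j,0)$. By Lemma~\ref{lem:labels}(b), the states of $D$ remain bad when these edges are relabelled $\top_j$.

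\paragraph{The case $t_j=\tL$.}
Here $\top_j=(j+1,0)$. If $j>0$, then $t_{j-1}=\tW$ and $\top_{j-1}=(j-1,0)$. We use induction on $|N|$. For $N=\emptyset$, (A) is trivial.

Let $X_1:=N$. Given a non-empty $X_i$, give the label $(j,-1)$ to the edges of $E_j(N)$ that start in $X_i$ and are not in $E_{j-1}(X_i)$. Apply the proposition for $j-1$ to $X_i$. If (A) holds, stop. Otherwise (B) provides a set $D_i$. Keep the labels of the edges that start in $D_i$, and continue with $X_{i+1}:=X_i\setminus D_i$.

Suppose that the sets $D_i$ exhaust $N$. All states are then bad, and we claim that the labelling is $\B$-sound, so that (B) holds with $D=N$. Take a path whose local scores are at most $-\delta$. If priority $j$ recurs, its true score is $-1$. Otherwise, let $i$ be least such that $D_i$ is visited infinitely often. The path is eventually in $E_{j-1}(X_i)$, so the labels taken from $D_i$ eventually have level at most $j-1$. An edge from $D_i$ to $X_{i+1}$ has label $(j-1,0)$, and taking it infinitely often would give a local score of $0$. Hence the path is eventually in $E_{j-1}(D_i)$, where the labelling is $\B$-sound.

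Suppose instead that the process stops with (A) on a non-empty set $X$. Label the edges of $E_j(N)$ from $N\setminus X$ to $X$ with $\top_j$, and apply the induction on $|N|$ to $N\setminus X$. If (B) holds there, it holds for $N$ with the same set $D$. If (A) holds there, all states of $N$ are good, and it remains to check $\A$-soundness. At a state of $X$, the edges of $E_{j-1}(X)$ have level less than $j$, and the other edges of $E_j(N)$ have label $(j,-1)$. A winning row supported by $E_j(N)$ therefore uses only $E_{j-1}(X)$. So an irreducible chain with winning rows either uses only $E_{j-1}(X)$ or avoids $X$. In both cases we already have $\A$-soundness.

\subsection{Mean-payoff levels}

Let $t_j=\tM$. Then $\top_j=(j+1,0)$, and $\top_{j-1}=(j,0)$ if $j>0$. For a \emph{potential} $h\in\R^N$ and an edge $(s,s')\in E_j(N)$, put
\[
g_h(s,s'):=h(s')-h(s)+\begin{cases}r(s)-u&\text{if }\pi(s)=j,\\0&\text{otherwise.}\end{cases}
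\]
We call $(j,g_h(s,s'))$ the \emph{$h$-label} of the edge. A \emph{class} of $h$ is a non-empty set of the form $h^{-1}(a)$. Consider the following statement.
\begin{enumerate}
\item[(A$^*$)] There are a potential $h$ and, for each class $C$ of $h$, an $\A$-sound labelling of $E_{j-1}(C)$ whose labels have level less than $j$ or equal $(j,0)$. Together with the $h$-labels on the other edges of $E_j(N)$, they make all states of $N$ good.
\end{enumerate}

Statement (A$^*$) implies (A). To see this, take an irreducible chain $P$ with transitions in $E_j(N)$, winning rows and stationary distribution $\mu$. Each edge either bears its $h$-label, or has a lower level and satisfies $g_h=0$. Hence $\sum_{s'}P(s,s')g_h(s,s')\ge0$ for all $s$. Averaging with respect to $\mu$ cancels the potential and gives
\[
\sum_{s:\,\pi(s)=j}\mu(s)(r(s)-u)\ge0 .
\]
So $\mu$ is winning if the chain has a state of priority $j$. If it has none, then $Ph\ge h$, so $h$ is constant on the chain. The chain then uses only $E_{j-1}(C)$ for one class $C$, and the $\A$-soundness on $C$ applies.

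We prove by induction on $|N|$ that (A$^*$) or (B) holds. For $N=\emptyset$, (A$^*$) is trivial, so let $N\neq\emptyset$.

A non-empty set $D\subseteq N$ is \emph{$h$-bad} if $h$ takes a single value $h(D)$ on it and the following holds. Some $\B$-sound labelling of $E_{j-1}(D)$ with levels less than $j$ makes all states of $D$ bad, when the other edges of $E_j(N)$ starting in $D$ bear their $h$-labels.

\begin{lemma}\label{lem:margin}
Every $h$-bad set $D$ has a \emph{margin} $\gamma>0$ with the following property. If a potential $h'$ satisfies
\[
h'(s')-\max_D h'\le h(s')-h(D)+\gamma\qquad\text{for all }s'\in N\setminus D,
\]
then the set $D'$ of maximizers of $h'$ on $D$ is $h'$-bad.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:labels}(d), there is $\gamma>0$ such that the states of $D$ remain bad when $\gamma$ is added to the gains of the edges of $E_j(N)$ from $D$ to $N\setminus D$. Starting from this labelling, keep the labels on $E_{j-1}(D')$, and give their $h'$-labels to the other edges of $E_j(N)$ that start in $D'$.

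No label increases for $\preceq$. For edges to $N\setminus D$, this is the assumption. Edges inside $D'$ are unchanged. An edge to $D\setminus D'$ either had level $j$ and loses some gain, or had a lower level and now has level $j$ and a negative gain. By Lemma~\ref{lem:labels}(a), the states of $D'$ remain bad.
\end{proof}

\paragraph{Greatest potentials.}
For a positive integer $R$, let
\[
Z_R:=\{h\in[-R,0]^N: h(D)=-R\text{ for every $h$-bad set }D\}.
\]
This set contains the constant $-R$. By Lemma~\ref{lem:margin}, its complement in $[-R,0]^N$ is open. It is also closed under pointwise maximum. Indeed, let $h=\max(h_1,h_2)$ with $h_1,h_2\in Z_R$, and let $D$ be $h$-bad. One of the two potentials, say $h_1$, attains the value $h(D)$ on $D$. Since $h_1\le h$, Lemma~\ref{lem:margin} gives an $h_1$-bad set on which $h_1$ equals $h(D)$. Hence $h(D)=-R$.

Being compact and closed under maximum, $Z_R$ has a greatest element $h_R$. We distinguish two cases.

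\paragraph{First case: $\max h_R<0$ for some $R$.}
We prove (B) with $D=N$. Write $h:=h_R$.

We first show that every non-empty $X\subseteq N$ contains an $(h+\varepsilon\one_X)$-bad set, for all small $\varepsilon>0$. Take $\varepsilon$ smaller than $-\max h$ and than every gap between distinct values of $h$, and put $h':=h+\varepsilon\one_X$. By maximality, $h'\notin Z_R$. So some $h'$-bad set $D$ has $h'(D)>-R$. By the choice of $\varepsilon$, this set is contained in $X$ or disjoint from $X$. If it were disjoint, it would be $h$-bad by Lemma~\ref{lem:margin}, because $h\le h'$ with equality on $D$. This would contradict $h\in Z_R$.

Now let $X_1:=N$. As long as $X_i\neq\emptyset$, choose $\varepsilon_i>0$ and an $(h+\varepsilon_i\one_{X_i})$-bad set $D_i\subseteq X_i$. Let $\gamma_i$ be a margin for it, and put $X_{i+1}:=X_i\setminus D_i$. We take $\varepsilon_i$ smaller than $\gamma_m/|N|$ for all $m<i$. Let
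\[
h^*:=h+\sum_i\varepsilon_i\one_{X_i}.
\]
Fix $i$, and compare the differences $h^*(s')-h^*(D_i)$ with the same differences for $h+\varepsilon_i\one_{X_i}$. The terms of index less than $i$ can only decrease them. The terms of index greater than $i$ increase them by at most $\gamma_i$. By Lemma~\ref{lem:margin}, each $D_i$ is $h^*$-bad. The corresponding labellings combine into a labelling of $E_j(N)$, with levels at most $j$, that makes all states bad.

To check that it is $\B$-sound, take a path $s_0s_1\cdots$ whose local scores are at most $-\delta$. If labels of level $j$ occur finitely often, the path is eventually in one set $E_{j-1}(D_i)$, and we are done. Otherwise, let $m_n\to\infty$ be the number of such labels on the first $n$ edges, and fix $\delta'\in(0,\delta)$. At each state, the labels of level $j$ either occur finitely often or determine the local score. Summing over the states, their total gain is at most $-\delta'm_n+O(1)$. The other edges have $g_{h^*}=0$, so the potential telescopes and
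\[
\sum_{i<n:\ \pi(s_i)=j}(r(s_i)-u)\le-\delta'm_n+O(1).
\]
Thus priority $j$ recurs. The sum has at most $m_n$ terms, so the true score is at most $-\delta'$. Letting $\delta'\to\delta$ proves (B).

\paragraph{Second case: $\max h_R=0$ for all $R$.}
Along a subsequence, $h_R$ converges to some $h_\infty\in[-\infty,0]^N$. The set $X$ on which $h_\infty$ is finite is non-empty.

If $h\in\R^N$ agrees with $h_\infty$ on $X$, then $X$ contains no $h$-bad set. Indeed, suppose that $D\subseteq X$ is $h$-bad. We have $h_\infty\le h$, with equality on $D$. So Lemma~\ref{lem:margin} applies to $h'=h_R$ for large $R$ in the subsequence. It gives an $h_R$-bad set on which $h_R>-R$, a contradiction.

Label the edges of $E_j(N)$ from $Y:=N\setminus X$ to $X$ with $\top_j=(j+1,0)$, and apply the induction on $|N|$ to $Y$. If (B) holds for $Y$, it holds for $N$. Otherwise (A$^*$) holds for $Y$, with a potential $h_Y$. Define
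\[
h:=h_\infty\ \text{ on }X,\qquad h:=h_Y-K\ \text{ on }Y,
\]
where $K$ is a large constant. Each class of $h$ is then contained in $X$ or in $Y$.

The $h$-labels of the edges from $Y$ to $X$ have large gains. By Lemma~\ref{lem:labels}(b), the states of $Y$ remain good when these labels replace $\top_j$. For a class $C\subseteq X$, apply the proposition for $j-1$ to $C$, with the $h$-labels on the edges of $E_j(N)\setminus E_{j-1}(C)$ that start in $C$. Alternative (B) would give an $h$-bad subset of $X$, so (A) holds for $C$. Hence (A$^*$) holds for $N$.

This completes the proof of Proposition~\ref{prop:alternative}.\qed

\subsection{Running the local strategies of Player $\B$ together}

\begin{lemma}\label{lem:compose}
Let $D\subseteq Q_u$ be non-empty. Label each edge $(s,s')$ from $D$ to $Q\setminus D$ with $(e+1,v(s')-u)$. Then no $\B$-sound labelling of $E_e(D)=D\times D$ with levels at most $e$ makes all states of $D$ bad.
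\end{lemma}

\begin{proof}
Suppose that $\lambda$ is such a labelling. For $s\in D$, let $w_s$ be the value of the center of the local game $\G_{\lambda(s,\cdot)}$, where the center has priority $\pi(s)$ and the same $\kappa$ is used for all $s$. By Lemma~\ref{lem:labels}(c), there is $\eta>0$ such that $w_s\le\frac12-2\eta$ for all $s\in D$. Fix $\varepsilon>0$, and an $\varepsilon$-optimal strategy $\tau_s$ of Player $\B$ in each of these games.

Start $\G$ in $D$, and let $T$ be the first time outside $D$. The labels of the successive edges taken from $s$ before time $T$ describe a finite or infinite play of the local game of $s$. At state $s$, before time $T$, Player $\B$ applies $\tau_s$ to this local play. Player $\A$ uses an $\varepsilon$-optimal strategy of $\G$.

When $T=\infty$ and $s$ is visited infinitely often, let $f_s$ be the payoff of the local play of $s$. Let $\Omega$ be the event that $T=\infty$ and $f_s\le\frac12-\eta$ for every state $s$ visited infinitely often. Put
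\[
S:=\E\big[(v(q_T)-u)\one_{T<\infty}\big].
\]

On $\Omega$, all local scores are at most $-\eta$ by~\eqref{eq:score}. By $\B$-soundness, so is the true score. The largest recurring priority thus has type $\tL$ or $\tM$, and $f\le u-\delta$ with $\delta:=\min(\eta,u)$. Lemma~\ref{lem:reset}, with the players exchanged, gives
\begin{equation}\label{eq:global}
-S+\delta\,\Prb[\Omega]\le\varepsilon .
\end{equation}

Now fix $s\in D$. Condition on a history of its local play, and on $s$ being visited again before $T$. At that visit the two actions are independent, and the action of Player $\B$ has the law prescribed by $\tau_s$. So the local play is distributed as a play against $\tau_s$ in which Player $\A$ behaves as follows. She withdraws with the conditional probability that there is no further visit. Otherwise she plays the conditional law of her action. Apply Lemma~\ref{lem:reset} to the non-stopping states of the local game, which all have value $w_s$:
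\[
\E\Big[\big(\tfrac12+\kappa(v(q_T)-u)-w_s\big)\one_{T<\infty,\ q_{T-1}=s}\Big]
+\E\Big[(f_s-w_s)^+\one_{T=\infty,\ s\text{ recurs}}\Big]\le\varepsilon .
\]
Outside $\Omega$, either $T<\infty$, or $f_s-w_s\ge\eta$ for some recurring $s$. Summing over $s$ therefore gives
\begin{equation}\label{eq:local}
\kappa S+\eta\,(1-\Prb[\Omega])\le|D|\,\varepsilon .
\end{equation}
Adding $\kappa$ times~\eqref{eq:global} to~\eqref{eq:local} yields $\min(\kappa\delta,\eta)\le(|D|+\kappa)\varepsilon$. This is false for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a slice $Q_u$ with $u>0$. Label each edge $(s,s')$ with $s'\notin Q_u$ by $(e+1,v(s')-u)$, and apply Proposition~\ref{prop:alternative} with $j=e$ and $N=Q_u$. Since $\top_e=(e+1,0)$, Lemma~\ref{lem:compose} excludes (B). So (A) holds. For $s\in Q_u$, let $\sigma(s)$ be a distribution witnessing that $s$ is good. Do this in every such slice, and define $\sigma$ arbitrarily at the remaining states.

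We check the conditions of Lemma~\ref{lem:sufficient}. Condition (i) is trivial at stopping states and at states of value $0$. At a state of $Q_u$, each edge of level $e+1$ has gain $v(s')-u$, and each other edge has $v(s')=u$. Hence a winning row satisfies (i).

A BSCC of constant value $u>0$ is either a stopping state of reward $u$ or a subset of $Q_u$. In the second case its rows are winning. By $\A$-soundness, its stationary distribution is winning for the true labels. So its largest priority has type $\tW$, or has type $\tM$ and mean reward at least $u$. This is (ii), and $\sigma$ is optimal.
\end{proof}

\section{Positionally maximizable game forms}\label{sec:forms}

\subsection{Examples and decidability}

Game forms in which one player has a single action are positionally maximizable for every signature, by Theorem~\ref{thm:gimbert}. In the rest of this subsection the payoff is the mean payoff. We use two classical results. Discounted games have positional optimal strategies, and their values form the unique solution of Shapley's equations~\cite{S53}. The mean-payoff value is the limit of the normalized discounted values~\cite{MN81}.

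\begin{example}
Suppose that the support of $\F(a,b)$ does not depend on $a$. Then $\F$ is positionally maximizable. Indeed, fix a local game and an action $b$. The stopping probability of $\F(x,b)$ is either zero for all $x$ or bounded away from zero. So the discounted payoff of $(x,b)$ converges, uniformly in $x$, to its mean payoff $\varphi(x,b)$, which is continuous in $x$. The value is therefore $\max_x\min_b\varphi(x,b)$.

Such a game form need not be maximizable for Player $\B$. Consider
\[
\begin{pmatrix}\frac23o_1+\frac13o_2&\frac13o_3+\frac23o_4\\[2pt] \frac13o_1+\frac23o_2&\frac23o_3+\frac13o_4\end{pmatrix},
\]
where Player $\A$ chooses the row. Let $o_1,o_2$ stop with rewards $1,0$, let $o_3,o_4$ show the rewards $1,0$, and give the center reward $\frac12$. This is a variant of the Big Match. Its value is $\frac12$, but every positional strategy of Player $\B$ concedes at least $\frac7{12}$.
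\end{example}

\begin{proposition}
For the mean payoff, it is decidable whether a game form with rational probabilities is positionally maximizable.
\end{proposition}

\begin{proof}
Fix the set of stopping outcomes; there are finitely many choices. By Shapley's equations, the discounted values of the local game are first-order definable over the reals from the rewards and the discount factor. Hence so is their limit $w$ at the center. The payoff $\varphi(x,b)$ is definable as well. By Lemma~\ref{lem:response}, we must decide whether for all rewards there is $x$ with $\min_b\varphi(x,b)\ge w$. This is a sentence of the theory of the reals, which is decidable~\cite{T51}.
\end{proof}

\subsection{Limits of the transfer}

Both counterexamples use deterministic game forms with three outcomes $x,y,z$:
\[
\F_2=\begin{pmatrix}x&y\\y&z\end{pmatrix},\qquad
\F_3=\begin{pmatrix}x&y\\y&z\\y&y\end{pmatrix}.
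\]
Both are symmetric in $x$ and $z$, up to permuting actions. Against any distribution on the rows, Player $\B$ has a \emph{safe column}, which gives $z$ probability zero and $y$ positive probability. It is the first column if the second row has positive probability, and the second column otherwise.

Definition~\ref{def:local} makes sense for any prefix-independent payoff, with the convention that a play reaching a stopping state yields the reward of that state.

\begin{proposition}\label{prop:submixing}
There is a prefix-independent submixing payoff with values in $\{0,1\}$ that has the following properties.
\begin{enumerate}
\item Both players have deterministic positional optimal strategies in all turn-based stochastic games.
\item Player $\A$ has a positional optimal strategy in every local game of $\F_3$.
\item In some game built on $\{\F_3\}$, with two non-trivial states, she wins almost surely, but all her positional strategies have value $0$ at these states.
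\end{enumerate}
\end{proposition}

\begin{proof}
The colors are $0$ and $1$. Let $N(n)$ be the number of $1$s among the first $n$ colors. Player $\A$ wins if $\liminf_n N(n)/n^{1/3}=0$. This condition is prefix-independent. It is submixing, because one of two interleaved sequences supplies at least half of the first $n$ colors.

(1) The condition contains the co-B\"uchi objective ``finitely many $1$s'', and agrees with it almost surely in finite Markov chains. By Theorem~\ref{thm:gimbert}, Player $\A$ has a positional best response to every positional strategy. So the deterministic positional optimal strategies for co-B\"uchi~\cite{CJH04} remain optimal for both players.

(2) Suppose first that $y$ stops. If $x$ and $z$ also stop, the game is a matrix game. Otherwise assume by symmetry that $x$ does not stop. If Player $\B$ always plays the second column with probability $\varepsilon$, then $y$ occurs before $z$ with probability at least $1-\varepsilon$. So the third row is optimal.

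Suppose now that $y$ does not stop. If a round with outcome $y$ shows no color $1$, the third row wins. Assume that it shows a $1$. If $x$ and $z$ both stop, mixing the first two rows guarantees the smaller of their rewards. Player $\B$ concedes no more by always playing the corresponding column.

In the remaining case, assume by symmetry that $x$ does not stop. We show that the value is $0$, so that every strategy is optimal. After $i$ occurrences of $y$, Player $\B$ plays the second column with probability $\varepsilon_i:=\varepsilon(i+1)^{-3/2}$, where $\varepsilon\le\frac12$. Then $z$ precedes the next $y$ with probability at most $\varepsilon_i$. So $z$ ever occurs with probability $O(\varepsilon)$. Moreover, $y$ has probability at least $\varepsilon_i$ in each round. Let $T_m$ be the number of rounds until the $m$-th $y$ or the first $z$. Then $\E T_m=O(m^{5/2})$. Markov's inequality and the Borel--Cantelli lemma along the powers of $2$ give $T_m=O(m^3)$ almost surely. Hence Player $\A$ almost surely loses unless $z$ occurs.

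(3) Take two states $q,q'$ of color $0$, both with game form $\F_3$. At both, $x$ leads to $q$ and $z$ stops with reward $1$. The outcome $y$ leads from $q$ to $q'$. From $q'$ it leads to a trivial state of color $1$, and then to $q$. Against a positional strategy, the safe columns give color $1$ a positive frequency, so the strategy has value $0$.

Now let Player $\A$, on her $n$-th visit to each of the two states, play the second row with probability $n^{-1/2}$ and the first row otherwise. Fix one of these states, and let $I$ be the set of visit numbers at which Player $\B$ plays the second column there. By the conditional Borel--Cantelli lemma, almost surely either $z$ occurs or $\sum_{n\in I}n^{-1/2}<\infty$. In the latter case, $I$ has $O(\sqrt n)$ elements below $n$. Almost surely, the second row is also played $O(\sqrt n)$ times in the first $n$ visits. So $y$ occurs $O(\sqrt n)$ times in these visits. Applying this at $q$ and then at $q'$ gives $N(n)=O(n^{1/4})$ unless $z$ occurs. Player $\A$ thus wins almost surely.
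\end{proof}

The game in the next proof is a classical example of Bewley and Kohlberg~\cite{BK78}. What we add is that its game form passes every local test for $\varepsilon$-optimality.

\begin{proposition}\label{prop:eps}
For the mean payoff, both players have positional $\varepsilon$-optimal strategies in every local game of $\F_2$, for all $\varepsilon>0$. Yet in some game built on $\{\F_2\}$, neither player has a positional $\varepsilon$-optimal strategy for any $\varepsilon<\frac12$.
\end{proposition}

\begin{proof}
In a local game, let $\varphi(d)$ be the expected payoff when the outcomes are drawn independently with law $d$. For $\theta\in[0,1]$, put
\[
\alpha(\theta):=\varphi\big((1-\theta)x+\theta y\big),\qquad \beta(\theta):=\varphi\big((1-\theta)y+\theta z\big).
\]
The matrix is symmetric. By Lemma~\ref{lem:response} and Theorem~\ref{thm:gimbert}, the best positional guarantees of the two players are $\ell:=\sup_\theta\min(\alpha,\beta)$ and $m:=\inf_\theta\max(\alpha,\beta)$. We have $\ell\le m$, and must show equality.

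Suppose that $\ell<m$. Then $\alpha$ and $\beta$ never coincide. They are continuous on $(0,1)$, so by symmetry we may assume $\alpha<\beta$ there. It follows that $\alpha\le\ell<m\le\beta$ on $(0,1)$.

If $y$ stops, then $\alpha(\theta)\to\varphi(y)$ as $\theta\to1$, and $\beta(\theta)\to\varphi(y)$ as $\theta\to0$. This is a contradiction. If $y$ does not stop, then $\alpha$ is continuous at $0$ and $\beta$ is continuous at $1$, so $\varphi(x)\le\ell<m\le\varphi(z)$. Taking $\theta=1$ in the definition of $\ell$ gives $\varphi(y)\le\ell$. Taking $\theta=0$ in that of $m$ gives $\varphi(y)\ge m$. This is again a contradiction.

Now take two states $q_0,q_1$ with game form $\F_2$, where $q_i$ has reward $i$. At $q_i$, the outcome $x$ stays in $q_i$, the outcome $y$ moves to $q_{1-i}$, and $z$ stops with reward $i$. Fix a positional strategy of Player $\A$, and let Player $\B$ play a safe column at $q_1$. If she never plays the second row at $q_0$, he plays the first column there, and the play eventually stays in $q_0$. Otherwise he plays the second column there, and the play almost surely stops with reward $0$. So her strategy has value $0$ at both states.

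By symmetry, every positional strategy of Player $\B$ has value $1$ at both states, and $v(q_0)+v(q_1)=1$. Each player thus misses the value by at least $\frac12$ at one of the two states.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGG12} M.~Akian, S.~Gaubert, A.~Guterman. Tropical polyhedra are equivalent to mean payoff games. \emph{Int. J. Algebra Comput.} 22, 2012.
\bibitem{BK78} T.~Bewley, E.~Kohlberg. On stochastic games with stationary optimal strategies. \emph{Math. Oper. Res.} 3, 1978.
\bibitem{BF68} D.~Blackwell, T.~S.~Ferguson. The Big Match. \emph{Ann. Math. Statist.} 39, 1968.
\bibitem{BBL21} B.~Bordais, P.~Bouyer, S.~Le Roux. From local to global determinacy in concurrent graph games. \emph{FSTTCS} 2021. arXiv:2107.04081.
\bibitem{BBL22a} B.~Bordais, P.~Bouyer, S.~Le Roux. Optimal strategies in concurrent reachability games. \emph{CSL} 2022. arXiv:2110.14724.
\bibitem{BBL22b} B.~Bordais, P.~Bouyer, S.~Le Roux. Playing (almost-)optimally in concurrent B\"uchi and co-B\"uchi games. \emph{FSTTCS} 2022.
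\bibitem{BBL24} B.~Bordais, P.~Bouyer, S.~Le Roux. From local to global optimality in concurrent parity games. \emph{CSL} 2024, LIPIcs 288, 18:1--18:21. Numbering follows arXiv:2311.14373.
\bibitem{CAH06} K.~Chatterjee, L.~de Alfaro, T.~A.~Henzinger. The complexity of quantitative concurrent parity games. \emph{SODA} 2006.
\bibitem{CJH04} K.~Chatterjee, M.~Jurdzi\'nski, T.~A.~Henzinger. Quantitative stochastic parity games. \emph{SODA} 2004.
\bibitem{FSTV91} J.~A.~Filar, T.~A.~Schultz, F.~Thuijsman, O.~J.~Vrieze. Nonlinear programming and stationary equilibria in stochastic games. \emph{Math. Programming} 50, 1991.
\bibitem{G07} H.~Gimbert. Pure stationary optimal strategies in Markov decision processes. \emph{STACS} 2007.
\bibitem{GH10} H.~Gimbert, F.~Horn. Solving simple stochastic tail games. \emph{SODA} 2010.
\bibitem{GK} H.~Gimbert, E.~Kelmendi. Submixing and shift-invariant stochastic games. arXiv:1401.6575.
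\bibitem{GZ07} H.~Gimbert, W.~Zielonka. Perfect information stochastic priority games. \emph{ICALP} 2007.
\bibitem{M98} D.~A.~Martin. The determinacy of Blackwell games. \emph{J. Symbolic Logic} 63, 1998.
\bibitem{MN81} J.-F.~Mertens, A.~Neyman. Stochastic games. \emph{Int. J. Game Theory} 10, 1981.
\bibitem{S53} L.~S.~Shapley. Stochastic games. \emph{Proc. Natl. Acad. Sci. USA} 39, 1953.
\bibitem{T51} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.
\bibitem{Z98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoret. Comput. Sci.} 200, 1998.
\end{thebibliography}

\end{document}
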